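# A short uniform proof of the Mœglin–Renard theorem on discrete series of symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mœglin and Renard proved the Sakellaridis–Venkatesh conjecture for the discrete series of symmetric spaces of real classical groups by treating thirteen families in turn. We give one argument for all of them. The Arthur parameters of all the discrete series take the same value $J$ at $j\in W_{\mathbb R}$. This element is given by a closed formula, and it normalizes the dual group of the symmetric space.

## 1. Introduction

Let $\mathbf G$ be a connected reductive group over $\mathbb R$ with an involution $\sigma$, and let $\mathbf H=(\mathbf G^\sigma)^0$. Plain letters denote groups of real points. Let $X=G/H'$ with $H\subset H'\subset G^\sigma$. A *discrete series* of $X$ is an irreducible subrepresentation of $L^2(X)$. We assume that one exists.

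Write $W_{\mathbb R}=W_{\mathbb C}\sqcup W_{\mathbb C}\,j$ and ${}^LG=\hat G\rtimes W_{\mathbb R}$. Sakellaridis–Venkatesh [SV] and Knop–Schalke [KS] attach to $X$ a dual group and a homomorphism $\eta:\mathrm{SL}_2(\mathbb C)\to\hat G$ commuting with it. As in [MR], we identify the dual group with its image $\hat G_X\subset\hat G$.

**Theorem.** *Let $G$ be $\mathrm{GL}(n,\mathbb R)$, $\mathrm U(p,q)$, $\mathrm{SO}(p,q)$ or $\mathrm{Sp}(2n,\mathbb R)$. Define $J\in \hat G\rtimes j$ by formula (2) below, and put*
$${}^LG_X=\langle \hat G_X,\ W_{\mathbb C},\ J\rangle\subset{}^LG .$$

1. *The group ${}^LG_X$ is an extension of $W_{\mathbb R}$ by $\hat G_X$ and commutes with $\eta$. Every discrete series $\pi$ of $X$ lies in the Arthur packet of a parameter*
$$(w,x)\mapsto\phi_\pi(w)\,\eta(x),\qquad \phi_\pi:W_{\mathbb R}\to{}^LG_X .$$
*Here $\phi_\pi$ is bounded and discrete (its centralizer in $\hat G_X$ is finite), and $\phi_\pi(j)=J$.*

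2. *${}^LG_X$ is the L-group of the compact group with dual $\hat G_X$, except for $\mathrm U(p,q)/\mathrm U(r,s)\times\mathrm U(r',s')$ with $p+q$ odd. In that case it is $\mathrm{Sp}_{2k}\rtimes W_{\mathbb R}$, where $k$ is the rank of $X$ and $j$ acts by a similitude of multiplier $-1$. Part 1 then also holds with the L-group of the compact $\mathrm{SO}(2k)$ in its place.*

**Previous results.** Apart from the assertions about $J$, this is the main theorem of Mœglin and Renard [MR]. They credit the semidirect product in part 2 to Sakellaridis. Some families had been studied earlier by theta correspondence [GG]. I know of no proof of the whole theorem other than that of [MR].

That proof lists the thirteen families and computes a real Levi subgroup for each by reduction to rank one. Family by family, it then determines the parameters and their signs, computes the centralizer of $\eta$, constructs L-embeddings by matrices, and checks the factorization.

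**What is new.** Formula (2) and three lemmas replace all of these steps. The lemmas hold for every reductive $\mathbf G$. Part 1 needs no list of spaces and no computation of real Levi subgroups, and part 2 reduces to reading off one sign.

We quote the same three bodies of earlier work as [MR], stated as (A), (B) and (C) below. We use nothing from [MR] itself. In particular, we prove the passage to disconnected groups, including for singular parameters. The complementary results of [MR, §8], on which members of a packet occur in $L^2(X)$, are not treated here.

## 2. Notation and quoted results

Since $L^2(G/H')\subset L^2(G/H)$, we may assume $H'=H$. A subscript $e$ denotes the identity component of a Lie group. Gothic letters denote complexified Lie algebras, and real ones carry a subscript $0$.

### 2.1. Structure

Fix a Cartan involution $\theta$ commuting with $\sigma$. Let $K=G^\theta$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathfrak h\oplus\mathfrak s$ be the eigenspace decompositions.

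Because $X$ has discrete series, some maximal abelian subspace $\mathfrak t_0$ of $\mathfrak s_0$ lies in $\mathfrak k_0$ [OM]. Put
$$\mathbf L=Z_{\mathbf G}(\mathfrak t),\qquad \mathbf M=(\mathbf L\cap\mathbf H)^0,\qquad \mathbf A=\mathbf L/\mathbf M .$$
Then $\mathfrak l=\mathfrak t\oplus\mathfrak m$ and $\mathbf A$ is an anisotropic torus. Hence $L=\exp(\mathfrak t_0)M$ and $L/M=A$.

Fix a maximal split torus of $\mathbf M$ on which $\theta$ acts by inversion, and call its cocharacters *split*. The elements $y(-1)$, with $y$ split, form a finite abelian group $\Gamma\subset K\cap H$. By Matsumoto's theorem [BT, §14], $M=M_e\Gamma$.

Each Weyl chamber in $i\mathfrak t_0$ defines a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$, with $\sigma\mathfrak u=\bar{\mathfrak u}$. A character $\lambda$ of the compact abelian group $L/M_e$, or of $L_e/M_e$, is *fair* if
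$$\nu=d\lambda+\rho(\mathfrak u)\in\mathfrak t^*$$
is strictly positive on the coroots of the roots in $\mathfrak u$. The cohomologically induced module $A_{\mathfrak q}(\lambda)$ is normalized as in [KV]. Its infinitesimal character is $\nu+\rho_L$.

Choose a Borel subalgebra in $\mathfrak q$ and a Cartan subalgebra of it in $\mathfrak l$. Let $\Delta\supset\Delta_L$ be the simple roots of $\mathbf G$ and $\mathbf L$. Fix a Galois-stable pinning of $\hat G$, with $\mathfrak{sl}_2$-triples $(e_\beta,\beta,f_\beta)$ for $\beta\in\Delta$. Then $\hat L$ is a standard Levi subgroup of $\hat G$, and there is an exact sequence
$$1\to\hat A\to Z(\hat L)\to Z(\hat M)\to1,\qquad \hat{\mathfrak a}=\mathfrak t^* .$$

Let $\eta$ be the principal $\mathrm{SL}_2$ of $\hat L$ defined by the pinning. Let $n_G$ and $n_L$ be the Tits representatives of the longest Weyl elements of $\hat G$ and $\hat L$. Recall that
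$$\mathrm{Ad}(n_G)e_\beta=-f_{-w_0\beta},\qquad n_G^2=(2\rho)(-1).$$
Write $(z/\bar z)^\nu$ for $(2\nu)(z/|z|)$. The standard embedding $\xi:{}^LL\to{}^LG$ [Ar, §5] is
$$\xi(z)=(z/\bar z)^{\rho(\mathfrak u)}\rtimes z,\qquad \xi(j)=n_L^{-1}n_G\rtimes j .$$

### 2.2. The element $J$

For a cocharacter $y$ of $\mathbf M_{\mathbb C}$, let $\mathfrak u_i\subset\mathfrak u$ be its weight space of weight $i$, and put
$$\varepsilon(y)=(-1)^{\sum_{i>0}i\dim\mathfrak u_i}.\tag{1}$$
The map $1+\sigma$ identifies $\mathfrak u$ with the orthogonal $\mathbf M$-module $\mathfrak h/\mathfrak m$. So $\varepsilon(y)=1$ exactly when $y$ lifts to $\mathrm{Spin}(\mathfrak h/\mathfrak m)$. Thus $\varepsilon$ is a Galois-invariant element of order at most two in
$$\mathrm{Hom}(\pi_1(\mathbf M(\mathbb C)),\mathbb C^\times)=Z(\hat M).$$
This spinor sign is a relative of Prasad's character for Galois pairs [Pr].

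Choose a lift $c\in Z(\hat L)$ of $\varepsilon$, and define
$$\boxed{J=c\,\xi(j)=c\,n_L^{-1}n_G\rtimes j.}\tag{2}$$
The element $J$ normalizes $\hat L$ and the pinned maximal torus, and it commutes with $\eta$. It inverts $\hat A$, because $\mathbf A$ is anisotropic.

All choices of $\mathfrak q$ and of the Borel pair are conjugate under the normalizer of $\mathfrak t$ in $\mathbf H(\mathbb C)$. They therefore give the same $\hat L$, $\hat A$, $\xi$ and $\varepsilon$. So **one $J$ serves for all $\mathfrak q$**. Changing $c$ multiplies $J$ by an element of $\hat A$, which does not change ${}^LG_X$.

### 2.3. Discrete series of connected groups

Let $G^d$, $K^d$ and $H^d$ be the connected subgroups of $\mathbf G(\mathbb C)$ with Lie algebras
$$\mathfrak g^d=\mathfrak g_0^{\sigma\theta}\oplus i\mathfrak g_0^{-\sigma\theta},\qquad \mathfrak g^d\cap\mathfrak k,\qquad \mathfrak g^d\cap\mathfrak h .$$
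Then $H^d$ is maximal compact in $G^d$. The group $P=N_{G^d}(\bar{\mathfrak q})$ is a minimal parabolic subgroup, and $K^dP=(K\cap H_e)P$ is closed.

For a character $\lambda$ of $L_e/M_e$, let $p\mapsto p^{d\lambda}$ be the positive character of $P$ with differential $d\lambda$. Let $\mathcal B(\mathfrak q,\lambda)$ be the space of distributions $u$ on $G^d$ such that:

- $u$ is supported on $K^dP$, and $u(gp)=p^{-d\lambda}u(g)$;
- under left translation, $u$ generates a finite-dimensional $\mathfrak k$-module that integrates to $K_e$.

The *Flensted-Jensen transform* of $u$ is the analytic function on $G_e/H_e$ with the same Taylor series at $1$ as $g\mapsto\int_{H^d}u(gh)\,dh$.

> **(A)** [FJ], [OM], [Sch], [V2]. This transform identifies $\bigoplus\mathcal B(\mathfrak q,\lambda)$ with the sum of the Harish-Chandra modules of the discrete series of $G_e/H_e$. The sum is over $\mathfrak q$ up to $K_e$-conjugacy and over fair $\lambda$. Each nonzero $\mathcal B(\mathfrak q,\lambda)$ is irreducible and isomorphic to $A^{G_e}_{\mathfrak q}(\lambda)$. If moreover $\lambda$ is sufficiently dominant, its lowest $K_e$-type contains the distribution $\delta$ given by the $(K\cap H_e)$-invariant probability measure on $K^dP/P$.

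This is usually stated for semisimple $G_e$. The centre only adds a compact torus factor to a finite cover of $G_e/H_e$, and on that factor the statement is the theory of Fourier series.

### 2.4. Arthur packets

Langlands attaches to each cocycle $a:W_{\mathbb R}\to Z(\hat L)$ a character of $L$, functorially in $\mathbf L$.

> **(B)** Let $G$ be classical, and suppose that the character $\lambda$ attached to $a$ is trivial on $M_e$ and fair. Then every irreducible constituent of $A_{\mathfrak q}(\lambda)$ lies in the Arthur packet of $(w,x)\mapsto a(w)\xi(w)\eta(x)$.

This is the Adams–Johnson description of packets [AJ], [Ar, §5], extended to the fair range. It is a general fact about cohomological induction, proved without reference to symmetric spaces. The sources are:

- [MR1, Théorème 9.3] with [MR2], for $\mathrm{SO}$ and $\mathrm{Sp}$;
- [MR3, Théorème 1.1], for unitary groups;
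- [V1, Theorem 17.6], for $\mathrm{GL}(n,\mathbb R)$.

In [MR1] the induction functors are renormalized by a sign character. We keep the usual functors, and that sign is carried by $\xi$.

### 2.5. The dual group

The spherical roots $\gamma\in\mathfrak t^*$ of $X$ are suitably normalized multiples of the $\alpha-\sigma\alpha$, for $\alpha\in\Delta\setminus\Delta_L$. By [KS, Table 1], each is of one of three kinds:

- **(a)** $\gamma$ is a root of $\mathbf G$;
- **(b)** $\gamma=\alpha+\alpha'$, where $\alpha$ and $\alpha'=-\sigma\alpha$ are orthogonal simple roots outside $\Delta_L$;
- **(c)** $\gamma$ is not a root, and its support contains exactly one simple root outside $\Delta_L$.

> **(C)** [KS, §7 and 9.10]. The group $\hat G_X$ is connected reductive, has $\hat A$ as a maximal torus, and commutes with $\eta$. Its Lie algebra is generated by $\hat{\mathfrak a}$ and one subalgebra $\mathfrak r_\gamma\cong\mathfrak{sl}_2$ for each spherical root $\gamma$. This subalgebra lies in the standard Levi subalgebra defined by the support of $\gamma$. In case (a) it is the root subalgebra of $\gamma^\vee$. In case (b) it is generated by $e_\alpha+te_{\alpha'}$ and $f_\alpha+t^{-1}f_{\alpha'}$ for some $t\neq0$.

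The pairs $\{\alpha,\alpha'\}$ in case (b) are disjoint. We may therefore conjugate $\hat G_X$ by an element of $Z(\hat L)$ so that every $t$ equals $1$, and we do so.

## 3. The inducing character

**Lemma 1.** *Every discrete series $\pi$ of $X$ embeds in some $A_{\mathfrak q}(\lambda)$, where $\lambda$ is a fair character of $L/M_e$ such that*
$$\lambda(y(-1))=\varepsilon(y)\quad\text{for all split }y.\tag{3}$$

This is a form of condition (iiib) of [MR]. The idea of reading the sign from the lowest $K$-type of a regular translate is taken from there and from [V2].

*Proof.* Put $G'=G_e\Gamma$ and $K'=K_e\Gamma$. Then $L\subset G'$. Also $L\cap G_e=L_e$, since the centralizer of a compact torus in $G_e$ is connected.

For $m\in\Gamma$, put $(m*u)(g)=u(m^{-1}gm)$. Conjugation by $m$ preserves all the groups in §2.3 and fixes $\mathfrak t$ pointwise. Hence $m*$ preserves each $\mathcal B(\mathfrak q,\lambda)$, fixes $\delta$, and commutes with the Flensted-Jensen transform.

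*Step 1: restriction.* Restrict the functions in $\pi$ to $G_e$. This map is nonzero, since $K$ meets every component of $G$. It turns $\pi(m)$ into $m*$, since $\Gamma\subset H$. By (A), projecting to a suitable summand gives a surjection
$$\pi\to\mathcal B=\mathcal B(\mathfrak q,\lambda_e).$$
So $\mathcal B$ is a $(\mathfrak g,K')$-module, with $\Gamma$ acting by $*$.

*Step 2: moving to a dominant parameter.* Let $\mu=(\det\mathfrak u)^{2N}$ with $N$ large. On $\mathbf L^\sigma$ we have $\det\mathfrak u=\det\bar{\mathfrak u}=(\det\mathfrak u)^{-1}$. So $\mu$ is trivial on $\Gamma$ and on $P\cap H^d$.

Let $F$ be the irreducible $\mathbf G$-module of lowest weight $\mu^{-1}$, with lowest weight vector $v$. Put $\mathcal B'=\mathcal B(\mathfrak q,\lambda_e\mu)$, and define
$$\iota:\mathcal B\to\mathcal B'\otimes F,\qquad \iota(u)(g)=u(g)\,gv .$$
This map is injective, because $gv$ never vanishes. It commutes with $(\mathfrak g,K_e)$, and also with $\Gamma$, which fixes $v$.

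In particular $\mathcal B'$ is nonzero, hence irreducible. For $m\in\Gamma\cap K_e$, the operator $m*$ and the action of $m\in K_e$ on $\mathcal B'$ differ by a scalar, by Schur's lemma. They agree on $\mathcal B$, so $\iota$ shows that the scalar is $1$. Thus $\mathcal B'$ is also a $(\mathfrak g,K')$-module.

Extend $\lambda_e$ to a character $\lambda$ of the abelian group $L/M_e$. The modules $\mathcal B'$ and $A^{G'}_{\mathfrak q}(\lambda\mu)$ have the same irreducible restriction to $G_e$, so they differ by a character of $G'/G_e$. After changing the extension $\lambda$ by this character, we have
$$\mathcal B'\cong A^{G'}_{\mathfrak q}(\lambda\mu).$$

*Step 3: the sign.* Let $V$ be the lowest $K'$-type of $\mathcal B'$. It is irreducible under $K_e$, and $L\cap K$ acts on the line $V/(\bar{\mathfrak u}\cap\mathfrak k)V$ by $\lambda\mu\otimes\det(\mathfrak u\cap\mathfrak p)$ [KV, §V.6].

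The vector $\delta\in V$ is killed by $\mathfrak h\cap\mathfrak k$, and $\mathfrak k=(\bar{\mathfrak q}\cap\mathfrak k)+(\mathfrak h\cap\mathfrak k)$. So $\delta$ generates $V$ under $\bar{\mathfrak q}\cap\mathfrak k$, and its image in that line is nonzero. As $\Gamma$ fixes $\delta$, we get
$$\lambda\otimes\det(\mathfrak u\cap\mathfrak p)=1\quad\text{on }\Gamma .$$
For split $y$, the involution $\theta$ exchanges $\mathfrak u_i$ and $\mathfrak u_{-i}$. Hence the $(-1)$-eigenspace of $y(-1)$ on $\mathfrak u\cap\mathfrak p$ has dimension $\sum_{i>0\text{ odd}}\dim\mathfrak u_i$. By (1), this gives (3).

*Step 4: moving back.* The module $A^{G'}_{\mathfrak q}(\lambda)$ is obtained by applying a derived Bernstein functor to
$$N(\lambda)=U(\mathfrak g)\otimes_{\bar{\mathfrak q}}(\lambda\otimes\det\mathfrak u).$$
This functor commutes with $\otimes F$ and with the Casimir operator [KV].

The module $N(\lambda\mu)\otimes F$ has a filtration with quotients $N(\lambda\otimes Z)$, where $Z$ runs over the irreducible $\mathbf L$-constituents of $\mu\otimes F$. The highest weight $\beta$ of $Z$ is $\mathbf L$-dominant and is a sum of positive roots. Hence $\langle\nu+\rho_L,\beta\rangle\geq0$, and
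$$|\nu+\rho_L+\beta|>|\nu+\rho_L|\quad\text{unless }\beta=0 .$$
The weight $\beta=0$ occurs once, with $Z$ trivial.

It follows that the generalized Casimir eigenspace of $\mathcal B'\otimes F$ containing $\iota(\mathcal B)$ is $A^{G'}_{\mathfrak q}(\lambda)$. We obtain a nonzero $(\mathfrak g,K')$-map $\pi\to A^{G'}_{\mathfrak q}(\lambda)$. By Frobenius reciprocity,
$$\pi\hookrightarrow\mathrm{Ind}_{G'}^GA^{G'}_{\mathfrak q}(\lambda)=A_{\mathfrak q}(\lambda).\qquad\square$$

## 4. Proof of part 1

**Lemma 2.** *A character $\lambda$ of $L/M_e$ satisfying (3) is attached to a cocycle $a$ with*
$$a(z)=(z/\bar z)^{d\lambda}\in\hat A,\qquad a(j)=c .$$

*Proof.* Here $j$ acts on $Z(\hat L)$ through $\xi$. The element $c\,j(c)$ maps to $\varepsilon^2=1$, so it lies in $\hat A$. It is fixed by $j$, which inverts $\hat A$. It therefore equals $\kappa(-1)$ for some cocharacter $\kappa$ of $\hat A$. So
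$$a_0(z)=\kappa(z/|z|),\qquad a_0(j)=c$$
defines a cocycle. Let $\lambda_0$ be its character.

The image of $a_0$ in $Z(\hat M)$ is trivial on $W_{\mathbb C}$ and sends $j$ to $\varepsilon$. Hence $\lambda_0$ is trivial on $M_e$. For split $y$, the character $\lambda_0\circ y$ of $\mathbb R^\times$ has parameter $j\mapsto\varepsilon(y)$. So $\lambda_0$ also satisfies (3).

Since $M=M_e\Gamma$, the quotient $\lambda/\lambda_0$ is a character $\chi$ of the compact torus $L/M=A$. Such a character is a cocharacter of $\hat A$, and its cocycle is $z\mapsto\chi(z/\bar z)$, $j\mapsto1$. Multiplying $a_0$ by this cocycle gives $a$, with $d\lambda=\kappa/2+\chi$. $\square$

**Lemma 3.** *$J$ normalizes $\hat G_X$.*

*Proof.* The element $J$ acts by $-1$ on $\hat{\mathfrak a}$, which contains every spherical root $\gamma$. We show that it preserves each $\mathfrak r_\gamma$.

(a) Since $J$ sends $\gamma$ to $-\gamma$, it exchanges the root spaces of $\pm\gamma^\vee$.

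(b) The element $n_G\rtimes j$ acts by $e_\beta\mapsto-f_{\beta^*}$ and $f_\beta\mapsto-e_{\beta^*}$, for a permutation $*$ of $\Delta$. Like $J$, it sends $\gamma$ to $-\gamma$. So $*$ preserves $\{\alpha,\alpha'\}$, and $n_G\rtimes j$ preserves $\mathfrak r_\gamma$.

The sum $\alpha+\alpha'$ is orthogonal to $\Delta_L$, and distinct simple roots have nonpositive inner product. So $\alpha$ and $\alpha'$ are each orthogonal to $\Delta_L$, and $n_L$ centralizes $\mathfrak r_\gamma$.

It remains to show that $\alpha^\vee(c)=\alpha'^\vee(c)$. This says that $\varepsilon(y)=1$ for
$$y=\alpha^\vee-\alpha'^\vee=\alpha^\vee+\sigma\alpha^\vee .$$
The root homomorphism $\mathrm{SL}_2\to\mathbf G_{\mathbb C}$ of $\alpha$ commutes with its $\sigma$-conjugate. Their product is a homomorphism $\mathrm{SL}_2\to\mathbf H_{\mathbb C}$ extending $y$. As $\mathrm{SL}_2$ is simply connected, $y$ lifts to $\mathrm{Spin}(\mathfrak h)$. As $y$ is central in $\mathbf L$, it acts trivially on $\mathfrak m$. Hence $\varepsilon(y)=1$.

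(c) Let $\hat L_\gamma$ be the standard Levi subgroup whose coroots are those in the span of $\Delta_L\cup\{\gamma\}$. Let $C$ be the centralizer of $\eta$ in $\hat L_\gamma$. This group is reductive and $J$-stable, and its Lie algebra $\mathfrak c$ contains $\mathfrak r_\gamma$.

The centralizer of $Z(\hat L)^0$ in $C$ is $C\cap\hat L=Z(\hat L)$, because $\eta$ is principal in $\hat L$. So $Z(\hat L)^0$ is a maximal torus of $C$. It contains the central torus $Z(\hat L_\gamma)^0$ with codimension one. Hence $C$ has semisimple rank at most one, and $\mathfrak r_\gamma=[\mathfrak c,\mathfrak c]$ is $J$-stable. $\square$

*Proof of part 1.* Let $\pi$ be a discrete series. By Lemmas 1 and 2 and by (B), it lies in the packet of $\phi_\pi\cdot\eta$, where $\phi_\pi=a\xi$ is the bounded parameter
$$\phi_\pi(z)=(z/\bar z)^\nu\rtimes z\in\hat A\,W_{\mathbb C},\qquad \phi_\pi(j)=J .$$
In particular $J^2=\phi_\pi(-1)$ lies in $\hat A\,W_{\mathbb C}$. Together with Lemma 3, this shows that ${}^LG_X$ is an extension of $W_{\mathbb R}$ by $\hat G_X$. It commutes with $\eta$ and contains the image of $\phi_\pi$.

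Since $\lambda$ is fair, the centralizer of $\phi_\pi(W_{\mathbb C})$ in $\hat G$ is $\hat L$. This group centralizes the maximal torus $\hat A$ of $\hat G_X$, so $\hat L\cap\hat G_X=\hat A$. As $J$ inverts $\hat A$, the centralizer of $\phi_\pi$ in $\hat G_X$ is the finite group $\hat A[2]$. $\square$

## 5. Proof of part 2

**A general criterion.** Since $J$ inverts $\hat A$, we can scale a pinning of $\hat G_X$ so that $J$ acts by $e_\gamma\mapsto-f_\gamma$ and $f_\gamma\mapsto-e_\gamma$. Then $J$ commutes with the Tits representative $n_X$ of the longest Weyl element of $\hat G_X$.

The element $J'=n_X^{-1}J$ preserves this pinning and acts on it by the opposition involution. That is the Galois action for the compact form. If $2\rho_X$ is the sum of the positive coroots of $\hat G_X$, then
$$J'^2=\zeta\rtimes(-1),\qquad \zeta=c\,j(c)\cdot(2\rho(\mathfrak u)-2\rho_X)(-1).$$
The element $\zeta$ is central in $\hat G_X$ and has order at most two.

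Suppose that $\zeta\in Z(\hat G_X)^0$. Write $\zeta=\kappa(-1)$ with $\kappa$ a central cocharacter. Then
$$z\mapsto\kappa(z/|z|)\rtimes z,\qquad j\mapsto J'$$
is a splitting that preserves the pinning. So ${}^LG_X$ is the L-group of the compact form.

**The classical groups.** If $\mathbf M=1$, then $\hat G_X=\hat G$ and $\zeta=1$. This covers $\mathrm{GL}_n/\mathrm O_n$, $\mathrm{Sp}_{2n}/\mathrm{GL}_n$ and $\mathrm{SO}_{2n}/\mathrm{SO}_n\times\mathrm{SO}_n$, which are cases 2 and 13 of [MR] and the extreme instance of case 8.

The remaining complex pairs are as follows [KS, Table 3]. Here $k$ is the rank of $X$, and the last column gives the $i$-th coordinate of $\rho(\mathfrak u)$ where it is needed.

| Complex pair | Cases in [MR] | $\mathbf L_{\mathbb C}$ | $\hat G_X$ | $\rho(\mathfrak u)_i$ |
|---|---|---|---|---|
| $\mathrm{GL}_{2k}/\mathrm{Sp}_{2k}$ | 5, 6 | $\mathrm{GL}_2^k$ | $\mathrm{GL}_k$ | |
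| $\mathrm{SO}_{2n}/\mathrm{SO}_k\times\mathrm{SO}_{2n-k}$, $k<n$ | 8 | $\mathrm{GL}_1^k\times\mathrm{SO}_{2n-2k}$ | $\mathrm{SO}_{2k+1}$ | |
| $\mathrm{SO}_{2n+1}/\mathrm{SO}_k\times\mathrm{SO}_{2n+1-k}$ | 7 | $\mathrm{GL}_1^k\times\mathrm{SO}_{2n+1-2k}$ | $\mathrm{Sp}_{2k}$ | $n-i+\frac12$ |
| $\mathrm{SO}_{2n}/\mathrm{GL}_n$, $k=\lfloor n/2\rfloor$ | 9, 10 | $\mathrm{GL}_2^k\times\mathrm{SO}_{2n-4k}$ | $\mathrm{Sp}_{2k}$ | $n-2i+\frac12$ |
| $\mathrm{Sp}_{2n}/\mathrm{Sp}_{2k}\times\mathrm{Sp}_{2n-2k}$ | 11, 12 | $\mathrm{GL}_2^k\times\mathrm{Sp}_{2n-4k}$ | $\mathrm{Sp}_{2k}$ | $n-2i+\frac32$ |
| $\mathrm{GL}_n/\mathrm{GL}_k\times\mathrm{GL}_{n-k}$ | 1, 3, 4 | $\mathrm{GL}_1^{2k}\times\mathrm{GL}_{n-2k}$ | $\mathrm{Sp}_{2k}$ | $\frac{n+1}2-i$ |

In the first two rows $Z(\hat G_X)$ is connected, so the criterion applies. In the other rows $(2\rho_X)(-1)=-1$.

In rows three to five, $Z(\hat L)=\hat A\times Z(\hat M)$ compatibly with $j$. Taking $c=\varepsilon$ gives $c\,j(c)=1$, and the last column gives $\zeta=1$.

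In the last row, let $y_1,\dots,y_n$ be the coordinate cocharacters. Formula (1) gives $\varepsilon(y_i+y_{n+1-i})=(-1)^{n-2}$ for $i\le k$, and $\varepsilon(y_i)=(-1)^k$ for $k<i\le n-k$. So we may take
$$c=\mathrm{diag}\big((-1)^n1_k,\ (-1)^k1_{n-2k},\ 1_k\big).$$

- If $G=\mathrm{GL}(n,\mathbb R)$, then $j$ reverses the diagonal of $Z(\hat L)$. So $c\,j(c)=(-1)^n\in\mathrm{Sp}_{2k}$, and $\zeta=1$.
- If $G$ is unitary, then $j$ inverts $Z(\hat L)$. So $c\,j(c)=1$, and $\zeta=(-1)^n$.

**The exceptional case.** Only the last row with $G$ unitary and $n$ odd remains. Here $J'$ centralizes $\mathrm{Sp}_{2k}$ and $\zeta=-1$. Put
$$t=\mathrm{diag}(i1_k,-i1_k)\in\hat A\subset\mathrm{Sp}_{2k}.$$
Then $(tJ')^2=1\rtimes(-1)$. So $W_{\mathbb C}$ and $tJ'$ split the extension, and $j$ acts by conjugation by the similitude $\mathrm{diag}(1_k,-1_k)$, of multiplier $-1$.

For the orthogonal version, let $\tau$ be the involution of the block $\mathrm{GL}_{2k}\subset\hat G$ whose fixed group is $\mathrm{Sp}_{2k}$. The element $J$ normalizes both groups, so it commutes with $\tau$. It sends $t$ to $-t$, so it also commutes with $\mathrm{Ad}(t)\tau$, whose fixed group is $\mathrm O_{2k}$.

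Thus $J$ normalizes a subgroup $\mathrm{SO}_{2k}$ that has maximal torus $\hat A$ and commutes with $\eta$. These are the only properties of $\hat G_X$ used in the final step of §4 and in the criterion above. For $\mathrm{SO}_{2k}$ we have $(2\rho_X)(-1)=1$, so $\zeta=(-1)^{n+1}=1$. This completes the proof of the theorem. $\square$

**Remark 1.** Formula (2) also explains a delicate point of [MR]. In cases 1 and 7, $W_{\mathbb R}$ acts trivially on the middle block of the standard representation, where $\eta$ acts. The reason is that $c$ acts on this block by $(-1)^k$, by (1), and so does $n_L^{-1}n_G$, because the Tits elements are antidiagonal with alternating signs.

**Remark 2.** In part 1, the hypothesis that $G$ is classical enters only through (B). For the microlocal packets of an arbitrary real reductive group, (B) is a case of the Jordan decomposition of [AIMV] together with the support equality of [SE]. Granting those two preprints, the same proof gives part 1 for every $\mathbf G$, including the exceptional groups. The theorem above does not depend on them.
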